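\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\EE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\dtv}{d_{TV}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The matrix of distances in random regular intersection graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the distances between $k$ randomly chosen vertices of a random regular graph, or of a regular random intersection graph, on $n$ vertices are close in total variation to independent discretized Gumbel random variables if and only if $k=o(n^{1/3}/\log n)$. We find the limiting total variation distance and the likelihood ratio throughout the transition. The same threshold governs the detection of a hidden bipartite structure from the distances.
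\end{abstract}

\section{Introduction}

A large network is often studied through the distances between a sample of its vertices. The distribution of distances is used to check the fit of models for social networks~\cite{HGH}, and in network tomography the distances between a few participating nodes may be all that can be measured~\cite{AHK}. A sample of $k$ vertices gives $\binom k2$ distances. For how large a $k$ can these be treated as independent observations, and what more do they reveal beyond that point? For an affiliation network, in which vertices are linked when they share an unobserved object, there is also the question, raised by Barbour and Reinert~\cite{BR}, of whether the presence of the objects can be inferred from what is observed.

The distance between a single pair of vertices is well understood. Approximations by mixtures of Gumbel distributions were proved by van der Hofstad, Hooghiemstra and Van Mieghem~\cite{HHM} for the configuration model, and by Barbour and Reinert~\cite{BR} for multitype intersection graphs. For regular graphs no mixing is needed; see also~\cite{TBKK}. For a fixed number of points, and with exponential edge lengths, the limit of the whole array was described by Aldous and Bhamidi~\cite{AB} for the complete graph and by Salez~\cite{Salez} for random regular graphs. We know of no result on the joint law when $k$ grows like a power of~$n$.

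In this paper, we determine exactly when the distances are asymptotically independent, for graphs in which each vertex belongs to $d_0$ objects and each object contains $d_1$ vertices. The case $d_1=2$ is the random $d_0$-regular graph. Put $\tau=(d_0-1)(d_1-1)$. Our main result, Theorem~\ref{main}, is that the total variation distance between the matrix of distances and a matrix of independent discretized Gumbel variables is $2\Phi(\sigma/2)-1+o(1)$, whatever the size of~$k$. Here $\Phi$ is the standard normal distribution function, and
\begin{equation}\label{sigma}
 \sigma^2:=\frac1{81\,d_0}\Bigl\{\frac{(d_0-2)^2}{d_0-1}+\frac{(d_1-2)^2}{d_1-1}\Bigr\}\frac{(k\log_\tau n)^3}{n}.
\end{equation}
In the critical window, the log likelihood ratio is asymptotically an explicit sum over triples of sampled points. As a consequence, $n^{1/3}/\log n$ is also the number of points needed to tell an intersection graph from a regular graph with the same Gumbel approximation.

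Independence thus lasts much longer than a coupling argument would suggest. From about $k=n^{1/6}$ onwards, some geodesics between sampled points are made up of pieces of other such geodesics, and at the threshold there are $n^{1/2+o(1)}$ of these. The work lies in showing that they cannot be recognized. The transition resembles that from Wishart to Gaussian matrices~\cite{BDER,RR}, and that from intersection graphs to Erd\H os--R\'enyi graphs~\cite{BBN}. We take the use of signed triangles from~\cite{BDER}, and the view of dependence as a Poisson number of planted structures from~\cite{BBN}. In those problems, each entry of the matrix is a function of two independent latent vectors. Here every entry depends on the whole graph, and triples of distances on all scales contribute equally, which is the origin of the logarithm.

The paper is organized as follows. Section~\ref{model} describes the model and explains~\eqref{sigma}. Moment bounds for numbers of walks are given in Section~\ref{walks}. In Section~\ref{explore} we explore the graph from all the sampled points at once, and Section~\ref{tags} contains the estimates needed to control the exploration. The key step is in Section~\ref{compare}, where the exploration is compared with a simple branching model, using the Poisson variation still to come to smooth out the errors. The branching model is analysed in Section~\ref{LR}. The main theorem is then proved in Section~\ref{distances}, and applied to the detection of objects in Section~\ref{objects}.

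Our proofs use the assumption of constant degrees. In the Bernoulli model of~\cite{BR}, each sampled vertex has its own random growth factor, so that only conditional independence could hold. We do not treat that case.

\section{Intersection graphs and tripods}\label{model}

Fix integers $d_0,d_1\ge2$ with $\tau>1$, and write $\rho:=\sqrt\tau$ and $\kappa:=d_0/(d_0-1)$. Take $n$ vertices with $d_0$ half-edges each and $nd_0/d_1$ objects with $d_1$ half-edges each, and match the half-edges of the two sides uniformly at random. This gives a bipartite multigraph~$G$, whose vertices and objects we call \emph{nodes}. Two vertices are adjacent in the intersection graph if they share an object. We choose $k$ vertices independently and uniformly, call them \emph{sources}, and let $D_{ab}$ be the distance in the intersection graph between sources $a$ and~$b$, which is half their distance in~$G$. The law of $D=(D_{ab})_{a<b}$ is denoted by~$P$.

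A \emph{walk} always means a non-backtracking walk in~$G$. Reading the index of $d_t$ modulo~$2$, the number of walks of length $j\ge1$ from a vertex is $w_j:=d_0\prod_{t=1}^{j-1}(d_t-1)$. This equals $\kappa\rho^j$ for even $j$ and $d_0\rho^{j-1}$ for odd~$j$. Hence the expected number of walks of length $2\ell$ between two sources is
\[
 \la_\ell:=\kappa\tau^\ell/n .
\]
Put $\Lambda_\ell:=\la_1+\dots+\la_\ell$. Let $Q$ be the law under which the $D_{ab}$ are independent, with
\[
 Q[D_{ab}>\ell]=e^{-\Lambda_\ell}=\exp\Bigl\{-\frac{\kappa\tau(\tau^\ell-1)}{(\tau-1)n}\Bigr\},\qquad \ell\ge0 .
\]
Let $L$ be the least $\ell$ with $\la_\ell\ge\log(n/\kappa)$. A \emph{cell} $s=(\{a,b\},\ell)$ consists of two different sources and a \emph{level} $\ell=\ell(s)\in\{1,\dots,L\}$. We write $\la_s:=\la_{\ell(s)}$, and let $N(s)$ be the number of walks of length $2\ell$ from $a$ to~$b$. The law $Q$ corresponds to the $N(s)$ being independent Poisson variables.

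The main obstacle to independence is that three sources may be joined by a tripod, a tree with three legs. If the three pairwise distances along it are $2\ell_0,2\ell_1,2\ell_2$, then one leg has length $t=\ell_0+\ell_1-\ell_2$, and the expected number of such tripods is
\begin{equation}\label{nu}
 \nu(\ell_0,\ell_1,\ell_2):=\la_{\ell_0}\la_{\ell_1}\frac{d_t-2}{(d_t-1)w_t}
 =g_t\sqrt{\frac{\la_{\ell_0}\la_{\ell_1}\la_{\ell_2}}n},\qquad g_t:=\frac{d_t-2}{\sqrt{d_0(d_t-1)}} .
\end{equation}
Against a Poisson background, the squared signal to noise ratio is $g_t^2/n$ for every triple of cells, whatever their levels. However, a triple of levels can only contribute if it occurs in the sample. We therefore set $\eta:=\exp\{-(\log L)^2\}$ and define
\[
 \cR:=\bigl\{(\ell_0,\ell_1,\ell_2):\ \ell_0<\ell_1\le\ell_2,\ \ \la_{\ell_2}\le\eta,\ \ k^2\la_{\ell_0}\ge\eta^{-1},\ \ k^3\la_{\ell_0}\la_{\ell_1}\la_{\ell_2}\ge\eta^{-1}\bigr\}.
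\]
A \emph{triangle} $\Delta$ is a set of three cells $s_0=(\{a,c\},\ell_0)$, $s_1=(\{a,b\},\ell_1)$, $s_2=(\{b,c\},\ell_2)$ with $(\ell_0,\ell_1,\ell_2)\in\cR$, and $\nu_\Delta$ is the corresponding value of~\eqref{nu}.

Suppose that $k\asymp n^{1/3}/\log n$. Then $t\ge1$ throughout~$\cR$. In the coordinates $\la_{\ell_j}=n^{-x_j}$, the set $\cR$ becomes one sixth of $\{x\in[0,2/3]^3: x_0+x_1+x_2\le1\}$, a set of volume $4/27$. Both parities of $t$ are equally frequent, and so
\begin{equation}\label{sumnu}
 \sum_\Delta\frac{\nu_\Delta^2}{\la_{s_0}\la_{s_1}\la_{s_2}}\ \sim\ \frac{(k\log_\tau n)^3}{n}\cdot\frac16\cdot\frac4{27}\cdot\frac{g_0^2+g_1^2}2\ =\ \sigma^2 .
\end{equation}
The coming sections show that these tripods are all that can be detected.

\section{Counting walks}\label{walks}

\subsection{Assumptions and notation}

Until Section~\ref{distances}, we assume that $k\asymp n^{1/3}/\log n$. Thus $L\asymp\la_L\asymp\log n$ and $k^3/n\asymp L^{-3}$. We put
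\[
 \e_i:=k\rho^i/n,\qquad \e:=\e_L=n^{-1/6+o(1)} .
\]
A given node lies within distance $i$ of some source with probability $O(\e_i)$. We write $A\lesssim B$ for $A=O(B)$, and $A\preceq B$ for $A\le n^{o(1)}B$. The letter $\delta$ denotes a positive constant that may change from line to line, and `whp' means with probability tending to~$1$.

Let $n_j(z,z')$ be the number of walks of length $j$ from $z$ to~$z'$. Let $C_{j,j'}(z,z')$ be the number of pairs of walks with a common end point, one of length $j$ from $z$ and one of length $j'$ from~$z'$. Let $C^\circ_{j,j'}(z)$ be the number of pairs of \emph{different} walks counted by $C_{j,j'}(z,z)$. Removing the common final segment of the two walks shows that
\begin{equation}\label{strip}
 C_{j,j'}(z,z')\lesssim\sum_{h=0}^{j\wedge j'}\rho^h\,n_{j+j'-2h}(z,z').
\end{equation}
The same holds for $C^\circ_{j,j'}(z)$, with any term in $n_0$ omitted.

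\subsection{Moments}

\begin{lemma}\label{basic}
(i) Whp, $n_j(z,z')\preceq1+\rho^j/n$ for all $j,z,z'$.

(ii) A uniformly random walk of length $O(L)$ from a given node is self-avoiding with probability $1-O(L^2/n)$.

(iii) For cells $s,s'$ with the same pair of sources, $\EE N(s)N(s')\lesssim\la_s\one\{s=s'\}+\la_s\la_{s'}$.
\end{lemma}

\begin{proof}
We follow random walks, revealing the matching as it is needed. A \emph{hit} occurs when a new edge leads to a node seen before. While $O(L)$ edges have been revealed, a step gives a hit with probability $O(L/n)$, and a hit on a given node with probability $O(1/n)$. This proves~(ii). We also use the fact that, in a graph with at most one cycle, two nodes are joined by at most two walks of any given length.

For (i), splitting off an initial segment reduces the claim to $\rho^j\le n$. As in~\cite{LS}, whp no ball of radius $R=\lfloor\frac15\log_\rho n\rfloor$ contains two cycles, since exploring a ball gives two hits with probability $O(n^{-6/5})$. In a graph with this property and $O(L)$ edges, there are $L^{O(1)}$ walks of length $j$ from~$z$, because a walk is determined up to $O(1)$ choices by its end point and its positions at multiples of~$R$. Now run $p$ walks from $z$ in turn. To end at~$z'$, a walk must either stay in the graph already revealed, or reveal an edge leading to that graph or to~$z'$. This has conditional probability at most $L^{O(1)}\rho^{-j}$. So the $p$-th moment of $n_j(z,z')$, on the event just described, is $L^{O(p)}$. Markov's inequality with arbitrarily large $p$ gives~(i).

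For (iii), we need to show that independent random walks of lengths $2\ell\le2\ell'$ from a vertex are different, but have the same end point, with probability $O(1/n)$. There must be a hit, and two hits have probability $O(L^4/n^2)$. Suppose that there is exactly one, so that the second walk reveals no edge after it. If it belongs to the first walk, the probability is $O(\ell^2n^{-1}\rho^{-2\ell'})$. If it belongs to the second, with $h$ steps remaining, then it must be on one of the $O(h+1)$ revealed nodes within distance $h$ of the end point. This gives a probability of $O((h+1)n^{-1}\rho^{-h})$, which we sum over~$h$.
\end{proof}

From now on, expectations are taken on the event in~(i), which depends only on~$G$.

\begin{corollary}\label{Cbounds}
Let $J=j+j'\le4L$, and let $a,c$ be different sources. Then
\begin{align}
 C_{j,j'}(z,z')&\preceq\rho^{(J-\mathrm{dist}(z,z'))/2}+\rho^J/n,\label{C1}\\
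 \EE C_{j,j'}(a,c)&\lesssim\rho^J/n,\qquad \EE C^\circ_{j,j'}(c)\preceq\rho^J/n,\label{C2}\\
 \EE C_{j,j'}(a,c)^2+\EE C^\circ_{j,j'}(c)^2&\preceq(\rho^J/n)(1+\rho^J/n),\label{C3}\\
 \EE C_{j,j'}(a,c)^2&\lesssim L\rho^J/n\qquad\text{if }J\le2L.\label{C4}
\end{align}
\end{corollary}

\begin{proof}
Use \eqref{strip}. By regularity, $\EE n_m(a,c)\lesssim\rho^m/n$, and Lemma~\ref{basic}(ii) gives $\EE n_m(c,c)\preceq\rho^m/n$ for $m\ge1$. With Lemma~\ref{basic}(i), this yields \eqref{C1}--\eqref{C3}. Lemma~\ref{basic}(iii) bounds the left side of \eqref{C4} by $O(L\rho^J/n+\rho^{2J}/n^2)$, and $\rho^J/n\lesssim L$.
\end{proof}

\section{Exploring the graph}\label{explore}

\subsection{Meetings and tags}

We reveal $G$ in stages $i=1,\dots,L$, with stage $i$ occupying the times $u\in(i-1,i]$. At the start of stage~$i$, the \emph{pool} consists of the $M$ unmatched half-edges of the nodes at distance $i-1$ from the set of sources. They are to be attached to the $M'$ unused nodes of the other side, each of degree $d=d_i$. The sources at distance $i-1$ from the node carrying a half-edge of the pool are its \emph{owners}. The half-edge is \emph{plain}, and of type~$a$, if $a$ is its only owner. Otherwise it is \emph{tied}, and the tied half-edges form one further type.

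A node that receives two or more half-edges of the pool is a \emph{meeting}. It is \emph{simple} if it receives exactly two, both plain. Let the $U(z)$ be independent and uniform on $(0,1)$. A meeting $z$, with its edges to the pool, is revealed at time $i-1+U(z)$ if it is simple, and at time $i-1+U(z)/2$ if not. The rest of the pool is attached at time~$i$.

A half-edge of the pool is \emph{free} until it is attached. A free half-edge has the \emph{tag} $(c,j)$ if the distance in the revealed graph from source $c$ to its node is $j-1$, and $j\le2L-i$. Thus $j\ge i$, with equality for owners, and $j-i$ is even. We define counts $K_u(s)$, starting from zero, as follows. When a meeting is revealed, take every pair of tags $(c,j)$, $(c',j')$ held just beforehand by two different half-edges of the meeting, with $c\ne c'$ and $j+j'\le2L$, and add one to the count of the cell $(\{c,c'\},(j+j')/2)$. Counts at levels below $i$ do not change during or after stage~$i$.

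\begin{lemma}\label{KN}
If $1\le D_{ab}\le L$, then $D_{ab}$ is the least $\ell$ with $K_L(\{a,b\},\ell)>0$. Moreover,
\[
 K_L(s)\le N(s),\qquad \EE\{N(s)-K_L(s)\}\preceq n^{-1/2}\la_s .
\]
Given $G$, the $N(s)$ have means $\la_s$, and those belonging to different pairs of sources are uncorrelated.
\end{lemma}

\begin{proof}
Different increments of $K$ come from different walks, so $K_L\le N$. Conversely, take a self-avoiding walk of length $2\ell\le2L$ from $a$ to~$b$, and let $i\le\ell$ be the last stage in which one of its edges is revealed. Each such edge leads to an interior node of the walk, whose other edge on the walk belongs to the same stage. So the walk is completed at a meeting~$z$. If it is a geodesic, its two parts give tags, and this proves the first statement.

In general, the walk has an increment to itself unless one of its parts, say the one from~$a$, of length~$j$, has a rival: another walk from $a$ to $z$ of length at most~$j$. By \eqref{C2}, the expected proportion of walks having a rival of length at most~$L$, from either end to any of their nodes, is $\preceq\rho^L/n\preceq n^{-1/2}$. If there are only longer rivals, then the half-edge by which the part from $a$ enters $z$ is owned by a third source. The expected proportion of such walks is $\preceq\max_{i+j\le2L}\e_i\rho^j/n\preceq k/n$. Walks that are not self-avoiding are covered by Lemma~\ref{basic}(ii).

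The last statement holds because, given $G$ and $a$, the variables $N(\{a,b\},\ell)$ for different $b$ are independent with mean~$\la_\ell$.
\end{proof}

If all walks of length at most $i$ from the sources had different end points, then $M$ and $M'$ would take non-random values $\bar M=kw_i$ and $\bar M'=(nd_0/d)(1-O(\e_i))$. Counting coincidences by \eqref{C2} gives
\begin{equation}\label{MM}
 \EE|M-\bar M|+\EE|M'-\bar M'|\lesssim k^2\rho^{2i}/n=n\e_i^2 .
\end{equation}

\subsection{Poisson meetings}

Put $\varpi:=M/(dM')=O(\e_i)$. The \emph{Poisson exploration} is defined like the true one, with the following changes. In each stage, the numbers of meetings of sizes $q=2,\dots,d$ are independent Poisson variables with means $M'\binom dq\varpi^q(1-\varpi)^{d-q}$. The types of their half-edges are drawn from the pool with replacement. When a meeting occurs, its half-edges are chosen uniformly from the free half-edges of the required types, and the process halts if this is impossible.

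\begin{lemma}\label{poisson}
The histories of the two explorations, with the names of nodes other than sources ignored, are at total variation distance $o(1)$.
\end{lemma}

\begin{proof}
Consider one stage, given its past. By \eqref{MM}, we may suppose that $M\ge k$. The pool occupies a uniformly chosen set of $M$ of the $dM'$ available places. Suppose instead that places are occupied independently with probability~$\varpi$, and let $Y_q$ be the number of nodes with $q$ occupied places. Since $\dtv(\Bi(m,p),\Po(mp))\le p$ (see~\cite{BHJ}), the vector $(Y_2,\dots,Y_d)$ is within $O(\varpi^2)$ of the required Poisson vector. Conditioning on $M$ places being occupied multiplies its law by
\[
 \Bi\Bigl(M'-\sum_{q\ge2}Y_q,\,p'\Bigr)\Bigl\{M-\sum_{q\ge2}qY_q\Bigr\}\Big/\Bi(dM',\varpi)\{M\},
\]
where $p'=\EE Y_1/\EE(Y_0+Y_1)$. In the numerator, the argument differs from the mean by $O(\sum_{q\ge2}|Y_q-\EE Y_q|)$, which has second moment $O(M\varpi)$. Both variances are $M(1+O(\varpi))$, up to an error of the same form. By the local limit theorem, the conditioning changes the law by $O(\varpi+M^{-1/2})$.

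Given the sizes of the meetings, their $m$ half-edges are a sample without replacement from the pool, and $\EE m\lesssim M\varpi$. Stam~\cite{Stam} showed that, for an urn with $M$ balls of $k+1$ colours, the relative entropy between the colours in $m$ draws without and with replacement is at most $km(m-1)/\{2(M-1)(M-m+1)\}$. By Pinsker's inequality, drawing the types with replacement costs $O(\sqrt k\,\e_i)$. Given the types, the two explorations agree. The total error is thus $O(\sqrt k\,\e+Lk^{-1/2})+o(1)$, and $k\e^2\asymp L^{-2}$.
\end{proof}

\section{Counting the tags}\label{tags}

In this section we use the true exploration, at a stage $i$ with $\rho^i\ge n^{1/7}$. For a list $A=((c_1,j_1),\dots,(c_r,j_r))$ of tags with different sources, let $Z_u(A)$ be the number of free half-edges that have all these tags at time~$u$. Let $Z(A)$ be the number that have them all at some time in the stage.

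\subsection{Crude moments}

Define $y$, $y_t$ and $\bar y_t$ by
\[
 \rho^i=n^{1/2-y},\qquad \rho^{j_t}=n^{1/2-y_t},\qquad \bar y_t=(y+y_t)/2,
\]
so that $y_t\le\bar y_t\le y$ and $\bar y_t\ge-o(1)$. Put $\iota=1$ if all the $j_t$ exceed~$i$, and $\iota=0$ otherwise.

\begin{lemma}\label{crude}
Fix $r\le7$ and the lengths $j_t$, and sum over the sources in~$A$. Then
\begin{align}
 \EE\sum Z(A)&\preceq n^{1-r/6-\sum\bar y_t-\iota(1/6+y)},\label{Z1}\\
 \EE\sum Z(A)^2&\preceq n^{1-r/6-\sum y_t-\iota/6+(1/2-y)\one\{r=1\}}.\label{Z2}
\end{align}
If $r=3$ and $\iota=0$, then also
\begin{equation}\label{Z3}
 \EE\sum Z(A)^2\preceq n^{2/9}\,\EE\sum Z(A)+n^{1/2-\sum y_t-1/9}.
\end{equation}
\end{lemma}

\begin{proof}
We condition on~$G$. For \eqref{Z1}, add an owner to the list if $\iota=1$, and order it so that $i=j_1\le j_2\le\cdots$. There are $O(k\rho^i)$ choices of $c_1$ and of the half-edge. Let $z$ be the node to which this leads in~$G$; every source must be at distance at least $i$ from~$z$. We expose further sources as they are needed, and show that a tag $(c_t,j)$ contributes a factor $\preceq k\rho^{(i+j)/2}/n=n^{-1/6-\bar y_t+o(1)}$.

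This is clear if $j=i$. Otherwise, let $z'$ be the node at distance $i+1$ from $c_t$ on a shortest revealed path to the half-edge. Being revealed, $z'$ is joined by a revealed path of length at most $i$ to some source~$e$. Then $e$ has a tag shorter than~$j$, so it is not among $c_t,c_{t+1},\dots$. If $e$ has not been exposed, the expected number of choices of $c_t$ and $e$ is $O(\e_ik\rho^j/n)$, which suffices because $\e_i\rho^{(j-i)/2}\le\e$. If $e$ has been exposed, then \eqref{C1} bounds the number of choices of the walk from $z$ to $z'$ by $\sum_{i'\le i}C_{j-i-1,i'}(z,e)\preceq\rho^{(j-i)/2}$. Each can be continued to a new source in an expected number $O(\e_i)$ of ways. This proves~\eqref{Z1}.

For \eqref{Z2}, suppose first that $j_1=i$. If $r=1$, use $Z(A)\le w_i$. Otherwise $Z(A)\lesssim\sum_z\prod_tn_{j_t}(c_t,z)$, so that the conditional expectation of $\sum Z(A)^2$ is at most a constant times
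\begin{equation}\label{CC}
 (k/n)^r\sum_{z,z'}\prod_{t=1}^rC_{j_t,j_t}(z,z').
\end{equation}
For $r=2$, this has expectation $k^2\EE C_{j_1,j_2}(a,c)^2\preceq k^2\rho^{j_1+j_2}/n$. By \eqref{C1}, each further tag gives a factor $\preceq k\rho^{j_t}/n$, as required.

If $\iota=1$, sum over the owner before squaring. The terms with equal owners are covered by the case of $r+1$ tags. The others contribute $O(\e_i^2)$ times~\eqref{CC}. For $r=1$, this is $O(\e_i^2k\rho^{2j_1})\preceq\e^2k\rho^{i+j_1}$. For $r\ge2$, by \eqref{C3}, the previous bound is multiplied by $\e_i^2(1+\rho^{j_1+j_2}/n)\preceq\e^2$.

For \eqref{Z3}, the pairs of half-edges with $\rho^{\mathrm{dist}(z,z')}\le n^{2/9}$ give the first term. For the other pairs, \eqref{C1} improves the bound on $C_{j_3,j_3}(z,z')$ by a factor $n^{-1/9}$, since $\rho^{j_3}/n\preceq n^{-1/7}$.
\end{proof}

\subsection{Single tags}

Here we cannot afford to lose powers of~$L$. Let $Z^\gamma_u(c,j)$, for $\gamma\in\{\text{plain},\text{tied}\}$, be the number of free half-edges of class $\gamma$ with tag $(c,j)$. We call the case $\gamma=\text{plain}$, $j=i$ the \emph{main} case.

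\begin{lemma}\label{single}
For $i-1\le u<i$, there are non-random numbers $\bar Z^\gamma_u(j)$ such that
\[
 \EE\{Z^\gamma_u(c,j)-\bar Z^\gamma_u(j)\}^2\lesssim\frac kn\bigl(L\rho^{i+j}+n^{-\delta}\rho^{2j}\bigr).
\]
They are $w_i(1-O(\e_i))$ in the main case, and $O(\e_i\rho^j)$ otherwise.
\end{lemma}

\begin{proof}
For a walk $\pi=(\pi_0,\dots,\pi_j)$ from~$c$, let $\chi(\pi)$ indicate that, at time~$u$, its first $j-1$ edges have been revealed and its last step uses a free half-edge of class~$\gamma$. The first $i-1$ edges are always revealed. Lift $\pi$ to the universal cover of~$G$, and let $B$ be the set of nodes there within distance $i$ of one of $\pi_{i-1},\dots,\pi_j$. Then $\chi(\pi)$ is determined by the $U(\pi_t)$ and by the lifts of the various sources that lie in~$B$. Call $\pi$ \emph{regular} if it is self-avoiding and $\pi_0$ is the only lift of $c$ in~$B$. Let $Z'$ be the sum of $\chi(\pi)$ over regular walks.

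We first compare $Z^\gamma_u(c,j)$ with~$Z'$. The number of walks with a second lift of $c$ in $B$ is $O(\sum_{t\ge i-1}\sum_{i'\le i}\rho^{j-t}C^\circ_{t,i'}(c))$. By \eqref{C3} and Lemma~\ref{basic}(ii), the number of irregular walks thus has second moment $\preceq\rho^{2j}/n$. A regular walk with $\chi=1$ corresponds to a tagged half-edge of its own, unless another walk of length at most $j$ joins $c$ to~$\pi_j$. In that case $j>i$, and a source other than $c$ lies within distance $i$ of~$\pi_j$. The number of these walks therefore has second moment
\[
 \preceq\e_i(\rho^{2j}/n)(1+\rho^{2j}/n)\preceq n^{-1/7}k\rho^{2j}/n .
\]
So it is enough to consider~$Z'$.

Give each source $e$ its own independent uniform variables $U_e(z)$, and realize $U(z)$ as the sum, modulo~$1$, of the $U_e(z)$ over the sources nearest to~$z$. Condition on $G$, $c$ and~$U_c$, and apply the Efron--Stein inequality to the other $k-1$ pairs $(e,U_e)$. Resampling such a pair can change $\chi(\pi)$ only if the old or the new $e$ has a lift in~$B$. If $j=i$, or if this lift is within distance $i$ of~$\pi_j$, the number of walks concerned has second moment $O(L\rho^{i+j}/n)$, by~\eqref{C4}. Otherwise a third source must be within distance $i$ of~$\pi_j$, and the second moment is at most a constant times
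\[
 \e_i\,\EE\Bigl(\sum_{t\ge i-1}\sum_{i'\le i}\rho^{j-t}C_{t,i'}(c,e)\Bigr)^2\preceq\e\rho^{2j}/n .
\]
The expected conditional variance of $Z'$ is thus of the required order.

It remains to treat the conditional mean. Let $f$ be the probability that $\chi(\pi)=1$ in the ideal model in which each other source independently occupies any given vertex of $B$ with probability $1/n$, and is otherwise absent. It does not depend on~$\pi$, and we put $\bar Z_u^\gamma(j):=w_jf$. Unless another source is within distance $i$ of~$\pi_j$, we have $\chi=1$ in the main case and $\chi=0$ otherwise. This gives the stated sizes.

On a regular walk, any meeting that matters involves a source other than~$c$, so conditioning on $U_c$ has no effect. The conditional mean of $\chi(\pi)$ is therefore $f+O(kW/n)$, where $W$ is the number of nodes of $B$ that share their projection with another node of~$B$. Now $kW/n\preceq\e$ always. Also, averaging over $\pi$ as well, $\EE W\preceq|B|^2/n\preceq1$ by Lemma~\ref{basic}(ii). The resulting error in $Z'$ has second moment $\preceq\e k\rho^{2j}/n$.
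\end{proof}

By Chebyshev's inequality, whp
\begin{equation}\label{plain}
 Z^{\mathrm{plain}}_{i-1}(c,i)=w_i(1-O(n^{-\delta}))\quad\text{for all $c$ and all the stages considered.}
\end{equation}

\subsection{Pairs of tags}

\begin{lemma}\label{pairs}
Let $i\le\ell\le L$ and $j=2\ell-i$, and write $s_m=(\{a,c\},m)$. If the sources are at different vertices, then throughout stage~$i$
\begin{align*}
 \frac{\la_i}{w_i}Z_u\bigl((a,i),(c,j)\bigr)={}&\sum_{m:\,(m,i,\ell)\in\cR}\nu(m,i,\ell)\frac{K_u(s_m)}{\la_m}\\
 &+O\biggl(\sqrt{\frac{\la_i\la_\ell}n}\Bigl\{Y+\sum_{m\le i:\,(m,i,\ell)\notin\cR}\frac{N(s_m)}{\sqrt{\la_m}}\Bigr\}\biggr),
\end{align*}
where $Y\ge0$ does not depend on~$u$, and $\EE Y^2\lesssim n^{-\delta}$. If $\ell>i$, the same holds when only plain half-edges are counted.
\end{lemma}

\begin{proof}
A half-edge with these tags gives walks of lengths $i$ from $a$ and $j$ from $c$ that have a common final segment of length $h\ge1$. They form a tripod, consisting of a walk of length $2m=2(\ell-h)$ from $a$ to~$c$ and a branch of length $h$ at distance $t=m+i-\ell$ from~$a$. Each such walk carries $O(\rho^h)$ branches, and exactly $(d_t-2)w_i/\{(d_t-1)w_t\}$ if $t\ge1$. Note that $\la_i\rho^h/w_i\asymp\{\la_i\la_\ell/(n\la_m)\}^{1/2}$.

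Call a tripod \emph{spoiled} if one of its nodes is within distance $i$ of a third source, or is reached from $a$ or $c$ by a walk of length at most $j$ other than the one along the tripod. By \eqref{C2}, a random tripod of given shape is spoiled with probability $\preceq\e+\rho^j/n\preceq n^{-1/7}$. An unspoiled tripod with $m<i$ gives a half-edge of its own, which is free and has the two tags throughout the stage, and which is plain if $\ell>i$. An unspoiled tripod with $m>i$ gives none, because the midpoint of the walk from $a$ to $c$ has not been revealed.

In view of \eqref{nu}, the formula follows, with $Y=\sum_mY_m/\sqrt{\la_m}$. Here $Y_m$ is $N(s_m)-K_L(s_m)$, plus $\rho^{-h}$ times the number of spoiled tripods. Since $Y_m\preceq1$ and $\EE Y_m\preceq n^{-1/7}\la_m$, the bound on $\EE Y^2$ holds.
\end{proof}

\section{Comparison with a branching model}\label{compare}

\subsection{The generator}

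For a function $f$ of the counts, let $\partial_sf(K):=f(K+e_s)-f(K)$. For a multiset $\alpha$ of cells, $\partial^\alpha$ and $\la^\alpha$ denote the corresponding products. Put $\la_u(s):=\la_s\min\{1,(\ell(s)-u)^+\}$, which is roughly the mean count still to come at time~$u$, and define
\[
 \|f\|_u:=\max_{0\le p\le15}\ \sup_K\Bigl\{\sum_{|\alpha|=p}\la_u^\alpha\,(\partial^\alpha f(K))^2\Bigr\}^{1/2}.
\]
A family of random linear functionals, indexed by~$u$, is \emph{negligible} if their values at any $f$ are bounded by $a_u\|f\|_u$, where $\int_0^La_u\,du\to0$ in probability. For $\sum_\alpha c_u(\alpha)\partial^\alpha f(K_u)$, with $|\alpha|\le15$, we can take $a_u$ to be a constant times either of
\begin{equation}\label{norms}
 \sum_\alpha|c_u(\alpha)|\qquad\text{and}\qquad\Bigl\{\sum_\alpha c_u(\alpha)^2/\la_u^\alpha\Bigr\}^{1/2}.
\end{equation}
We call these the first and second norms. In the second half of stage $i$ only simple meetings occur, and each increases at most one count at level~$i$. For the terms arising below, $\la_u^\alpha$ may therefore be replaced by $\la^\alpha$, at the cost of the integrable factor $(i-u)^{-1/2}$.

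Let $\cA_uf$ be the expected rate of change of $f(K_u)$ in the Poisson exploration, regarded as a function of the history before~$u$. By Lemma~\ref{poisson}, we may use the true law of the history in proving negligibility. We consider for now only stages with $\rho^i\ge n^{1/7}$.

An ordered list of different free half-edges $x_1,\dots,x_q$ forms a meeting at rate
\begin{equation}\label{rates}
 \vartheta\,\beta_q\,\omega_1\cdots\omega_q,\qquad \beta_q:=M'\binom dq\frac{(1-\varpi)^{d-q}}{(dM')^q}\asymp n^{1-q}.
\end{equation}
Here $\vartheta=1$ for a simple meeting, and $\vartheta=\vartheta_u:=2\cdot\one\{u<i-\frac12\}$ otherwise. The weight $\omega_t$ is the initial number of half-edges of the type of~$x_t$, divided by the number that are free and not among $x_1,\dots,x_{t-1}$. The product does not depend on the order of the list.

By comparison with binomial distributions, whp every type with $m$ members has only $O(\e_im+L)$ of them in meetings. So, by \eqref{plain},
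\begin{equation}\label{omega}
 \omega_t=1+O(\e_i+L\rho^{-i})
\end{equation}
for plain half-edges. If there are $m\ge L^2$ tied half-edges, their weights are $1+O(\e_i+L/m)$. The term $L/m$, or the whole deviation from $1$ if $m<L^2$, accounts for a total jump rate $O(L^2\e)$. This is negligible, so we may assume \eqref{omega} for all types.

At a meeting, $f$ changes by the sum of $\partial^\alpha f$ over the non-empty subcollections $\alpha$ of the increments. Each increment comes from a pair of tags. Hence $\alpha$ determines a graph without isolated points, whose $v$ points are tags, spread over $q\ge2$ half-edges, and whose edges join tags on different half-edges. We call this graph, with the lengths of the tags but without their sources, a \emph{pattern}. If sources are assigned to the pattern, giving lists $A_1,\dots,A_q$, its coefficient in $\cA_uf$ is
\begin{equation}\label{coef}
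 O\bigl(n^{1-q}Z(A_1)\cdots Z(A_q)\bigr).
\end{equation}
For $v\le6$, there are $L^{O(1)}$ patterns, and each gives any particular $\alpha$ in $O(1)$ ways. A \emph{tripod pattern} is one with $q=2$, $A_1=((a,i),(c,j))$ and $A_2=((b,i))$.

\begin{lemma}\label{first}
There are non-random rates $\mu_u(s)=\la_s(\one\{\ell(s)=i\}+O(\e_i))$, depending on $s$ only through its level and vanishing for $\ell(s)<i$, such that the terms of $\cA_uf$ with $v=2$ differ negligibly from $\sum_s\mu_u(s)\partial_sf$.
\end{lemma}

\begin{proof}
Sum \eqref{rates} over the half-edges not carrying the two tags. The coefficient of the cell $(\{c,c'\},\ell)$ is then
\begin{equation}\label{firstcoef}
 \sum_{j+j'=2\ell}\ \sum_{\gamma,\gamma'}B^{\gamma\gamma'}\,\widehat Z^\gamma(c,j)\,\widehat Z^{\gamma'}(c',j'),
\end{equation}
where $B^{\gamma\gamma'}=\sum_q\vartheta\,q(q-1)\beta_qM^{q-2}$. In the main case the weights sum exactly, and $\widehat Z^\gamma=Z^\gamma_{i-1}$. Otherwise, $\widehat Z^\gamma$ is $Z^\gamma_u$ times a factor of the form~\eqref{omega}. We have included terms in which both tags are on the same half-edge; by \eqref{Z1}, these have first norm $\preceq n^{-1/3}$.

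Define $\mu_u(s)$ by replacing $M,M'$ and the $\widehat Z$ in \eqref{firstcoef} by $\bar M,\bar M'$ and the corresponding~$\bar Z$. It has the stated form, because
\begin{equation}\label{beta2}
 2\beta_2=\frac{d-1}{nd_0}(1+O(\e_i))=\frac{\la_i}{w_i^2}(1+O(\e_i)).
\end{equation}
Put $R(c,j):=\rho^{-j}\sum_\gamma|\widehat Z^\gamma(c,j)-\bar Z^\gamma(j)|$. Lemma~\ref{single} and \eqref{omega} give
\[
 \EE\sum_cR(c,j)^2\lesssim\frac{k^2}n(L\rho^{i-j}+n^{-\delta})+k\e_i^4\preceq\e^2 .
\]
The products of one error with a main $\bar Z$ have expected squared second norm of order at most
\[
 k\sum_{\ell=i}^L\la_\ell\,\EE\sum_cR(c,2\ell-i)^2\lesssim\frac{k^3L}n\bigl\{(L-i+1)\la_i+n^{-\delta}\bigr\}+k^2L\e_i^4 .
\]
The square roots of these bounds sum over $i$ to $O(L^{-1/2})$. The products of an error with any other~$\bar Z$, or with another error, have second norm $\preceq\sqrt k\,\e^2\preceq n^{-1/6}$. Finally, $nB^{\gamma\gamma'}$ is a Lipschitz function of $M/n$ and $M'/n$. By \eqref{MM}, replacing these costs $O(k\sqrt L\,\e_i^2)$ in the second norm, which sums to $O(L^{-3/2})$.
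\end{proof}

\begin{lemma}\label{higher}
The terms of $\cA_uf$ with $v\ge3$, other than those from tripod patterns, are negligible.
\end{lemma}

\begin{proof}
By Markov's inequality, the bounds of Lemma~\ref{crude} hold whp for the sums themselves, for all stages and lengths at once. At a meeting with $V\ge7$ tags, the terms with $v\ge7$ add up to the whole jump minus $O(V^6)$ other terms, and so to $O(\binom V7\sup|f|)$. By \eqref{Z1} and \eqref{coef}, sets of seven tags take part in meetings at total rate $\preceq n^{-1/6}$. So we may take $3\le v\le6$.

Fix a pattern. Let $q_1$ be the number of its half-edges with just one tag, let $\iota$ now be the number with no tag of length~$i$, and let $\deg t$ be the degree of tag~$t$. The cell coming from tags $t,t'$ has $\la_s\asymp n^{-y_t-y_{t'}}$. By Lemma~\ref{crude} and \eqref{coef}, the first norm is $\preceq n^{E_1}$ and the squared second norm is $\preceq n^{E_2}$, where
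\begin{align*}
 E_1&=1-v/6-\textstyle\sum_t\bar y_t-\iota(1/6+y),\\
 E_2&=2-q-v/6+q_1(1/2-y)+\textstyle\sum_t(\deg t-1)y_t-\iota/6 .
\end{align*}

Suppose that $v\ge4$. By compactness, it suffices to obtain a negative exponent at each point with $0\le y\le1/2$ and $|y_t|\le y$. If $E_1\ge0$, then both $qy$ and $\sum_ty_t^+$ are at most $1-v/6$. Unless $q=2$ and $q_1=1$, we have $q-q_1/2\ge2$. A tag that shares its half-edge has degree at most $v-2$, and a tag that does not brings a term $-y$ with it. Hence
\[
 E_2\le-v/6+(v-3)(1-v/6)\le-1/3 .
\]
If $q=2$ and $q_1=1$, the pattern is a star, and $E_2\le(v-3)(y-1/6)$. Since $2y\le1-v/6$, this is negative unless $v=4$ and $y=1/6$. In that case $E_1\ge0$ forces $\iota=0$, and the half-edge with three tags has $(y_t)=(1/6,-1/6,-1/6)$. Then \eqref{Z3} improves on \eqref{Z2} by a factor $n^{-1/9}$, which is enough.

For $v=3$, we have $E_2\le-\iota/6$ for both $q=2$ and $q=3$. If $\iota=0$ and $q=2$, the pattern is a tripod pattern. If $\iota=0$ and $q=3$, all three tags have length~$i$, and \eqref{coef} is $O(\rho^{3i}/n^2)$. The squared second norm is then $O((1+\la_i)k^3/n)$, and the square roots sum over $i$ to $O(L^{-1/2})$.
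\end{proof}

\subsection{The branching model}

For stages with $\rho^i<n^{1/7}$, put $\mu_u(s):=\la_s\one\{\ell(s)=i\}$. Let
\[
 \mu_s:=\int_0^L\mu_u(s)\,du=\la_s(1+O(\e)).
\]
From \eqref{nu}, the sum of $\nu_\Delta$ over the triangles with $s\in\{s_1,s_2\}$ is $O(\e\la_s)$.

For $0\le\theta\le1$, we define a law $P_\theta$ for the counts. Each cell $s$ first receives an independent Poisson number $X_s$ of points, with mean $\mu_s-\theta\sum_{\Delta:\,s\in\{s_1,s_2\}}\nu_\Delta$. Then, in increasing order of level, every point in a cell $s_0$ has a $\Po(\theta\nu_\Delta/\mu_{s_0})$ number of pairs of children, one in $s_1$ and one in~$s_2$, for each triangle $\Delta$ with lowest cell~$s_0$. The total count $K(s)$ has mean~$\mu_s$, and $P_0=\bigotimes_s\Po(\mu_s)$.

To match $P_1$ with the exploration, put $\nu_{\Delta,u}:=0$ if $\ell_1\ne i$, $\nu_{\Delta,u}:=\nu_\Delta$ if $\ell_1=i<\ell_2$, and $\nu_{\Delta,u}:=\vartheta_u\nu_\Delta$ if $\ell_1=\ell_2=i$. Define
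\begin{align*}
 r_u(s)&:=\mu_u(s)-\sum_{\Delta:\,s\in\{s_1,s_2\}}\nu_{\Delta,u}=\la_s\bigl(\one\{\ell(s)=i\}+O(\e)\bigr),\\
 \cA^*_uf(K)&:=\sum_sr_u(s)\,\partial_sf(K)+\sum_\Delta\nu_{\Delta,u}\frac{K(s_0)}{\mu_{s_0}}\,(\partial_{s_1}+\partial_{s_2}+\partial_{s_1}\partial_{s_2})f(K).
\end{align*}
The $r_u(s)$ with $\ell(s)>i$ may be slightly negative. This will not matter, because $m_u(s):=\int_u^Lr_{u'}(s)\,du'\asymp\la_u(s)$.

\begin{proposition}\label{gen}
The difference $\cA_uf-\cA^*_uf(K_u)$ is the sum of a negligible part and of $\sum e_u(s,s')\,\partial_s\partial_{s'}f(K_u)$. In this sum $\ell(s)=i\le\ell(s')$, with $\ell(s')=i$ only in the first half of the stage, and $b_u^2:=\sum e_u(s,s')^2/(\la_s\la_{s'})$ satisfies
\[
 \int_0^L\frac{b_u^2}{\sqrt{i-u}}\,du=O_P\Bigl(\frac{(\log L)^2}L\Bigr).
\]
\end{proposition}

\begin{proof}
In the stages with $\rho^i<n^{1/7}$, both generators have total rate $O(k^2\la_i)\preceq n^{-1/21}$, and are negligible. Consider the later stages.

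The first order part of $\cA^*_u$ differs from $\sum_s\mu_u(s)\partial_s$ by the terms $\nu_{\Delta,u}(K(s_0)/\mu_{s_0}-1)(\partial_{s_1}+\partial_{s_2})$. For given levels, the coefficient of $\partial_s$ is a sum over $O(k)$ cells~$s_0$. By Lemmas \ref{basic}(iii) and~\ref{KN}, its second moment is
\[
 \lesssim(\nu/\la_{\ell_0})^2\bigl(k\la_{\ell_0}+k^2n^{-1/2+o(1)}\la_{\ell_0}+k^2\e^2\la_{\ell_0}^2\bigr)\lesssim k\la_{\ell_1}\la_{\ell_2}/n .
\]
Since $\la_{\ell_1},\la_{\ell_2}\le\eta$, the expected second norm is at most $L^{O(1)}\sqrt\eta$, which is negligible.

By Lemmas \ref{first} and~\ref{higher}, only the tripod patterns remain. Let $s=(\{a,b\},i)$ and $s'=(\{b,c\},\ell)$. By \eqref{plain} and \eqref{beta2}, a half-edge with tags $(a,i)$ and $(c,2\ell-i)$ contributes $(\la_i/w_i)(1+O(n^{-\delta}))$ to the coefficient of $\partial_s\partial_{s'}$, multiplied by $\vartheta_u$ if it is tied. Now apply Lemma~\ref{pairs}. Its first sum gives the second order part of~$\cA^*_u$, up to a factor $1+O(n^{-\delta})$. The error in this factor and the term $Y$ each have expected second norm $O(n^{-\delta})$.

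It remains to consider the triples $(m,i,\ell)\notin\cR$ with $m\le i$. Whp, $N$ vanishes at all levels with $k^2\la_m<\eta$. The triples with $k^3\la_m\la_i\la_\ell<\eta$ have expected first norm at most $L^{O(1)}\sqrt\eta$. We let $e_u$ be the contribution of the rest. For these, either $m=i$, or the triple is within $O((\log L)^2)$ of one of the three planes bounding $\cR$ that involve~$\eta$. So there are $O(L^2(\log L)^2)$ of them. By Lemma~\ref{basic}(iii),
\[
 \sum_i\EE\sup_{i-1<u<i}b_u^2\lesssim\frac{k^3}n\Bigl\{L^2(\log L)^2+\sum_i(L-i+1)\la_i\Bigr\}\lesssim\frac{(\log L)^2}L .\qedhere
\]
\end{proof}

\subsection{Smoothing}

The bound on $b_u$ does not make $\int b_u\,du$ small. We make up for this by showing that a bounded test function cannot be sensitive to the errors in all stages at once.

\begin{theorem}\label{tv}
The total variation distance between the law of $K_L$ and $P_1$ tends to zero.
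\end{theorem}

\begin{proof}
We work with the Poisson exploration. Fix a function $F$ with $|F|\le1$. Let $\phi_u(K)$ be the expected value of $F$ after the following operations. First add independent $\Po(m_u(s))$ variables to~$K$. Then, in increasing order of~$\ell_1$, give each point in $s_0$ a Poisson number of pairs of children for~$\Delta$, with mean $\mu_{s_0}^{-1}\int_u^L\nu_{\Delta,u'}\,du'$. Thus $\phi_L=F$, $\phi_0(0)=P_1(F)$, and $(d/du+\cA_u^*)\phi_u=0$.

For a Poisson vector $X$ with means~$m$, Bessel's inequality for the Charlier polynomials reads
\begin{equation}\label{bessel}
 \sum_\alpha\frac{m^\alpha}{\alpha!}\{\EE\,\partial^\alpha H(X)\}^2\le\EE H(X)^2 .
\end{equation}
Since $\phi_u(K)$ has the form $\EE H(K+X)$ with $|H|\le1$, it follows that $\|\phi_u\|_u\lesssim1$, and likewise for differences of any fixed order. Now put
\[
 \Psi_u:=\phi_u^2+\sum_sm_u(s)(\partial_s\phi_u)^2,\qquad
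 I_u:=\sum_{\ell(s)=i}\sum_{s'}\la_s\la_u(s')(\partial_s\partial_{s'}\phi_u)^2 .
\]
We have $\Psi_u=\langle V,V\rangle$ for the vector $V=(\phi_u,(\sqrt{m_u(s)}\,\partial_s\phi_u)_s)$. Hence $\partial^\alpha\Psi_u(K)$ is a sum of terms $\langle\partial^{\alpha'}V(K+\alpha''),\partial^{\alpha''}V(K)\rangle$ with $\alpha'+\alpha''=\alpha$. Using the Cauchy--Schwarz inequality, and summing over $\alpha'$ first, we get $\|\Psi_u\|_u\lesssim1$.

The rates in $\cA_u^*$ depend only on counts at levels below~$i$, so $\cA_u^*$ commutes with $\partial_{s'}$ whenever $m_u(s')>0$. Also $\cA_u^*f^2-2f\cA_u^*f\ge\sum_sr_u(s)(\partial_sf)^2$ for every~$f$. For $f=\phi_u$, this lower bound cancels the terms that come from differentiating~$m_u$. Hence
\begin{equation}\label{energy}
 (d/du+\cA_u^*)\Psi_u\ge\sum_{s,s'}r_u(s)m_u(s')(\partial_s\partial_{s'}\phi_u)^2\ge\tfrac12I_u-O(\e),
\end{equation}
where the terms with $\ell(s)>i$ are bounded using~\eqref{bessel}.

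Let $c_u$ be the infimum of $a_u+L^{2/3}b_u^2/\sqrt{i-u}$ over all decompositions of $\cA_u-\cA_u^*$ into a part bounded by $a_u\|f\|_u$ and a second order part of the form in Proposition~\ref{gen}. It depends only on the history before~$u$, and $\int_0^Lc_u\,du\to0$ in probability. The second order part is $O(b_u/\sqrt{i-u})$ at~$\Psi_u$, and $O(b_u\sqrt{I_u})$ at~$\phi_u$. Therefore
\begin{equation}\label{two}
 |(\cA_u-\cA_u^*)\Psi_u|\lesssim c_u+\frac{L^{-2/3}}{\sqrt{i-u}},\qquad
 |(\cA_u-\cA_u^*)\phi_u|\lesssim c_u+L^{-2/3}I_u .
\end{equation}
Fix $\zeta\in(0,1)$, and let $u^*$ be the first time at which the integral of $c_u$ reaches~$\zeta$, or $L$ if there is none. Dynkin's formula for~$\Psi_u$, with \eqref{energy} and \eqref{two}, gives $\EE\int_0^{u^*}I_u(K_u)\,du\lesssim L^{1/3}$. Dynkin's formula for $\phi_u$ then gives
\[
 |\EE\phi_{u^*}(K_{u^*})-P_1(F)|\lesssim\zeta+L^{-1/3}.
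\]
Since $u^*=L$ whp, and all the bounds are uniform in~$F$, the theorem follows from Lemma~\ref{poisson}.
\end{proof}

\section{The likelihood ratio}\label{LR}

We now compare $P_1$ with~$P_0$. Write $\EE_\theta$ for expectation under~$P_\theta$, and put
\[
 \bar K_s:=K(s)/\mu_s-1,\qquad T:=\sum_\Delta\nu_\Delta\bar K_{s_0}\bar K_{s_1}\bar K_{s_2}.
\]
By \eqref{sumnu}, $\EE_0T^2=\sigma^2+o(1)$.

\begin{lemma}\label{normal}
Under~$P_0$, each moment of $T$ differs by $o(1)$ from that of the centred normal distribution with the same variance. This remains true if $g_0$ and $g_1$ are replaced by any bounded real numbers in the definition of~$T$.
\end{lemma}

\begin{proof}
We argue as for subgraph counts~\cite{Ruc}. Give each source weight $k$ and each cell weight~$\mu_s$, and let $\psi(H)$ be the product of the weights in a collection $H$ of sources and cells. By the definition of~$\cR$, every non-empty subgraph $H$ of a triangle has $\psi(H)\gtrsim1/\eta$.

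Triangles $\Delta_1,\dots,\Delta_p$ contribute to $\EE_0T^p$ only if they cover each of their cells at least twice. Since $\mu_s\le1$ for these cells and $k^3\le n$, all families with given levels and given overlaps together contribute $O(\psi(\bigcup_j\Delta_j)\prod_j\psi(\Delta_j)^{-1/2})$. This equals $O(\prod_j\psi(H_j)^{-1/2})$, where $H_j$ is the part of $\Delta_j$ covered at least twice by $\Delta_1,\dots,\Delta_{j-1}$. So the families with some $H_j$ non-empty contribute at most $L^{O(1)}\sqrt\eta$ in all. The others consist of pairs of identical triangles on disjoint sets of sources, and give the normal moment.
\end{proof}

\begin{lemma}\label{moments}
Uniformly in~$\theta$, the covariance matrix of $(K(s)/\sqrt{\mu_s})_s$ under $P_\theta$ is within $o(1)$ of the identity in operator norm, and
\[
 \EE_\theta T=\theta\sigma^2+o(1),\qquad \EE_\theta(T-\theta\sigma^2)^2=\sigma^2+o(1).
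\]
\end{lemma}

\begin{proof}
We use power series in variables~$\xi_s$, truncated after degree~$6$, with the Hilbert norm $\|\sum c_\alpha\xi^\alpha\|^2=\sum\alpha!\,c_\alpha^2/\mu^\alpha$. A monomial has $O(1)$ factorizations, so multiplication is a bounded map from any fixed tensor power of this space into the space itself. We first show that
\begin{equation}\label{gf}
 \log\EE_\theta\prod_s(1+\xi_s)^{K(s)}=\sum_s\mu_s\xi_s+\theta\sum_\Delta\nu_\Delta\xi^\Delta+O(\eta^{1/3}).
\end{equation}

Let $h_s:=\theta\mu_s^{-1}\sum_{\Delta:\,s_0=s}\nu_\Delta(\xi_{s_1}+\xi_{s_2}+\xi_{s_1}\xi_{s_2})$, with linear part~$h_s'$. Let $\Gamma$ be the substitution that replaces $1+\xi_s$ by the generating function of a point in $s$ together with all its descendants. Then
\begin{equation}\label{Gamma}
 \Gamma\xi_s-\xi_s=(1+\xi_s)\,\Gamma(e^{h_s}-1).
\end{equation}
The left side of \eqref{gf} is $\Gamma\sum_s\mu_s(\xi_s-h_s')$, which equals
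\begin{equation}\label{three}
 \sum_s\mu_s\xi_s+\sum_s\mu_s\xi_s\,\Gamma(e^{h_s}-1)+\Gamma\sum_s\mu_s(e^{h_s}-1-h_s').
\end{equation}
Counting common monomials and using \eqref{nu}, we find that
\begin{equation}\label{gram}
 \sqrt{\mu_s\mu_{s'}}\,|\langle h_s,h_{s'}\rangle|\lesssim
 \begin{cases}L^2k/n&\text{if $s$ and $s'$ share a source,}\\ L^2/n&\text{otherwise.}\end{cases}
\end{equation}
Since $h_s=0$ unless $k^2\la_s\ge1/\eta$, it follows that $\|h_s\|^2\lesssim\eta$ and $\sum_s\mu_s\|h_s\|^2\lesssim1$.

The matrix in \eqref{gram} has row sums $\preceq k^2/n$. Hence the linear maps $\xi_s\mapsto h_s^p$, $p\ge1$, have norms $\preceq\e$. Suppose that $\|\Gamma\|\le2$ on series in the variables of levels above~$\ell$. By \eqref{Gamma}, $\Gamma-I$ then has norm $O(\sqrt\eta)$ on linear forms in the variables of levels at least~$\ell$, and so, taking tensor powers, on all series in these variables. By downward induction, $\|\Gamma-I\|\lesssim\sqrt\eta$.

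The second sum in \eqref{three} is therefore $\sum_s\mu_s\xi_sh_s+O(\sqrt\eta)$. In the third, for $p\ge2$,
\[
 \Bigl\|\sum_s\mu_sh_s^p\Bigr\|^2\lesssim\sum_{s,s'}\mu_s\mu_{s'}\langle h_s,h_{s'}\rangle^2\preceq k^5/n^2\preceq n^{-1/3}.
\]
What is left, besides the main terms of \eqref{gf}, comes from the three sums $\sum_\Delta\nu_\Delta\xi_{s_j}\xi_{s_{j'}}$, $j<j'$. These have squared norms at most $L^{O(1)}\eta$, since the missing cell has $\la_s\le\eta$. This proves \eqref{gf}, and with it the statement about covariances.

Now exponentiate \eqref{gf} and use \eqref{bessel}. For any polynomial $f$ of degree at most~$6$, we obtain
\[
 \EE_\theta f=\EE_0\bigl\{f\,(1+\theta T+\tfrac12\theta^2T_2)\bigr\}+O\bigl(\eta^{1/3}(\EE_0f^2)^{1/2}\bigr),
\]
where $T_2$ is the component of $T^2$ of degree $6$ in its Charlier expansion. We have $\EE_0T_2^2=\|(\sum\nu_\Delta\xi^\Delta)^2\|^2\ge2\sigma^4-o(1)$, while $\EE_0T^4=3\sigma^4+o(1)$. Hence $T^2=\sigma^2+T_2+o(1)$ in $L^2(P_0)$. Taking $f=T$ and $f=T^2$ completes the proof.
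\end{proof}

\begin{theorem}\label{lan}
If $R\to\infty$ slowly enough, then $P_1$ is within $o(1)$ in total variation of the measure $e^{T-\sigma^2/2}\one\{|T|\le R\}\,P_0$.
\end{theorem}

\begin{proof}
Put $\bar X_s:=X_s/\EE X_s-1$. Giving a point in $s_0$ an extra pair of children has the same effect as increasing $X_{s_1}$ and $X_{s_2}$ by one, and this corresponds to the density $(1+\bar X_{s_1})(1+\bar X_{s_2})$. Differentiating all the Poisson means thus gives $\frac d{d\theta}\EE_\theta f(K)=\EE_\theta\{f(K)S_\theta\}$, where
\[
 S_\theta:=\sum_\Delta\nu_\Delta\bigl\{\bar K_{s_0}\bar X_{s_1}\bar X_{s_2}+\bar X_{s_1}\bar X_{s_2}+\bar K_{s_0}(\bar X_{s_1}+\bar X_{s_2})\bigr\}.
\]
Each $\bar X_s$ is independent of the other $\bar X_{s'}$ and of the counts at lower levels. So, within each of the three parts of~$S_\theta$, terms with different products of $\bar X$'s are orthogonal. By the covariance bound in Lemma~\ref{moments}, the first part has second moment $\sigma^2+o(1)$, and the other two have second moments at most $L^{O(1)}\eta$. Also $\EE_\theta S_\theta=0$, and $\int_0^1\EE_\theta(TS_\theta)\,d\theta=\EE_1T=\sigma^2+o(1)$. Expanding the square, we deduce that
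\[
 \int_0^1\EE_\theta\{S_\theta-(T-\theta\sigma^2)\}^2\,d\theta=o(1).
\]
If $|F|\le\one\{|T|\le R\}$ for a fixed~$R$, it follows that
\[
 \frac d{d\theta}\EE_\theta\bigl\{Fe^{-\theta T+\theta^2\sigma^2/2}\bigr\}=\EE_\theta\bigl\{Fe^{-\theta T+\theta^2\sigma^2/2}(S_\theta-T+\theta\sigma^2)\bigr\}
\]
has integral $o(1)$, uniformly in~$F$. Since $T$ is tight under~$P_1$, the theorem follows.
\end{proof}

\section{Approximating the distance matrix}\label{distances}

We now return to the distances themselves. For a cell $s=(\{a,b\},\ell)$, put $Y_s:=(\one\{D_{ab}=\ell\}-Q[D_{ab}=\ell])/\sqrt{\la_\ell}$, and define the signed triangle statistic
\[
 \widehat T:=\frac1{\sqrt n}\sum_\Delta g_{\ell_0+\ell_1+\ell_2}\,Y_{s_0}Y_{s_1}Y_{s_2}.
\]

\begin{theorem}\label{main}
Let $\sigma$ be as in~\eqref{sigma}. For any sequence $k=k(n)\ge2$,
\[
 \dtv(P,Q)=2\Phi(\sigma/2)-1+o(1).
\]
In particular, this tends to $0$ if and only if $k=o(n^{1/3}/\log n)$, and to $1$ if and only if $kn^{-1/3}\log n\to\infty$. If $k\asymp n^{1/3}/\log n$, then under $Q$ the statistic $\widehat T/\sigma$ is asymptotically standard normal, and
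\[
 \log\frac{dP}{dQ}=\widehat T-\frac{\sigma^2}2+o_P(1).
\]
\end{theorem}

\begin{proof}
The distance $\dtv(P,Q)$ is non-decreasing in~$k$. By passing to subsequences, it therefore suffices to treat $k\asymp n^{1/3}/\log n$.

We first compare $\mu$ with~$\la$. Put $k_2:=\binom k2$ and $x_\ell:=(\mu_\ell-\la_\ell)\sqrt{k_2/\la_\ell}$, where $\mu_\ell$ is the value of $\mu_s$ at level~$\ell$. For a unit vector $(c_\ell)$, consider
\[
 W(K):=\Bigl(1+\sum_\ell|c_\ell|\sqrt{\la_\ell}\Bigr)^{-1}\sum_sc_{\ell(s)}\frac{K(s)-\la_s}{\sqrt{k_2\la_s}} .
\]
By Lemmas \ref{basic}(iii) and~\ref{KN}, $W(N)$ has mean zero and bounded variance, and $W(N)-W(K_L)\to0$ in probability. By Lemma~\ref{moments}, $W$ also has bounded variance under~$P_1$. Theorem~\ref{tv} thus forces $\EE_1W\to0$, for any sequence of unit vectors. Consequently
\[
 \sum_{\ell:\,\la_\ell\le1}x_\ell^2\to0,\qquad \max_{\ell:\,\la_\ell>1}x_\ell^2/\la_\ell\to0 .
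\]

Let $D(K)$ record, for each pair of sources, the first level with a positive count. Under~$P_0$, its entries are independent. By the chain rule, the relative entropy of $Q$ with respect to their law, with all values above $L$ identified, is $O(\sum_\ell e^{-\Lambda_{\ell-1}}x_\ell^2)=o(1)$. Since $k^2e^{-\Lambda_L}\to0$, whp no entry exceeds $L$ under $Q$ or under~$P_0$. By Theorems \ref{lan} and~\ref{tv}, the same is true of $D(K_L)$. So, by Lemma~\ref{KN}, $D=D(K_L)$ whp.

Next, evaluate $Y_s$ at $D(K)$ under~$P_0$, for a cell with $\la_s\le\eta$. It is the sum of $\sqrt{\la_s}\,\bar K_s$, of a centred error with variance $O(\eta)$, and of a constant of order $O(1/k)$. Substitute this into~$\widehat T$. Different pairs of sources are independent, so the terms involving centred errors but no constants have second moment at most $L^{O(1)}\eta$, and those involving constants have second moment $\preceq k/n$. Thus $\widehat T-T\to0$ in $P_0$-probability.

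Combining these facts with Theorems \ref{tv} and~\ref{lan}, we find that $P$ is within $o(1)$ in total variation of
\begin{equation}\label{final}
 e^{\widehat T-\sigma^2/2}\,\one\{|\widehat T|\le R\}\,Q,
\end{equation}
for some $R\to\infty$. By Lemma~\ref{normal}, $\widehat T/\sigma$ is asymptotically standard normal under~$Q$. Finally, $\EE(1-e^{\sigma\mathcal Z-\sigma^2/2})^+=2\Phi(\sigma/2)-1$ for a standard normal~$\mathcal Z$.
\end{proof}

\begin{corollary}
For fixed $d\ge3$, Theorem~\ref{main} holds for the uniform random simple $d$-regular graph, with $(d_0,d_1)=(d,2)$ and
\[
 \sigma^2=\frac{(d-2)^2}{81\,d(d-1)}\,\frac{(k\log_{d-1}n)^3}n .
\]
\end{corollary}

\begin{proof}
Again we may take $k\asymp n^{1/3}/\log n$. For bounded degrees, Janson~\cite{Janson} showed that the configuration model can be turned by $O_P(1)$ switchings into a graph whose law is within $o(1)$ of the uniform law on simple graphs. Choose the sources independently of both graphs. In either graph, the expected number of walks of at most $L$ edges that join two sources and use a given edge is $O(k^2L^2/n)=o(1)$. So whp the switchings change none of the distances.
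\end{proof}

\section{Detecting the objects}\label{objects}

The law $Q$ depends on the model only through $\tau$ and~$n/\kappa$. Graphs with quite different local structure can therefore share it. For example, the random cubic graph on $3m$ vertices has the same $Q$ as the intersection graph on $4m$ vertices with $(d_0,d_1)=(2,3)$, in which almost every edge lies in a triangle. The next result shows how large a sample is needed to tell them apart.

\begin{corollary}
Let $P$ and $P'$ be the laws of the distance matrices in two models $(d_0,d_1,n)$ and $(d_0',d_1',n')$, with $d_0\ne d_0'$ but with the same values of $\tau$ and~$n/\kappa$. Then, for any sequence~$k$, we have $\dtv(P,P')=2\Phi(\bar\sigma/2)-1+o(1)$, where
\[
 \bar\sigma^2:=\frac{(k\log_\tau n)^3}{81}\sum_{t=0}^1\Bigl(\frac{g_t}{\sqrt n}-\frac{g_t'}{\sqrt{n'}}\Bigr)^2\asymp\frac{(k\log n)^3}n .
\]
\end{corollary}

\begin{proof}
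Since $g_0/\sqrt n=(1-2/d_0)\sqrt{\kappa/n}$, the order of $\bar\sigma^2$ is as stated. By monotonicity, we may take $k\asymp n^{1/3}/\log n$. The two models have the same $Q$ and~$\cR$, and each is approximated as in \eqref{final}, with statistics $\widehat T$ and~$\widehat T'$. Lemma~\ref{normal} and the proof of Theorem~\ref{main} apply to all their linear combinations, so they are asymptotically jointly normal under~$Q$. As in \eqref{sumnu}, their difference has asymptotic variance~$\bar\sigma^2$. The limiting distance is thus that between two normal laws with identity covariance whose means are $\bar\sigma$ apart.
\end{proof}

Thus no test based on the distances between $o(n^{1/3}/\log n)$ random points can reveal the objects. In the critical window, the test based on $\widehat T-\widehat T'$ is asymptotically most powerful. It compares triples of points whose three distances have even and odd sums, corresponding to tripods that branch at a vertex and at an object respectively.

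\end{document}
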